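\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{algo}{Algorithm}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\indep}{\perp\!\!\!\perp}

\title{Minimax Learning of Continuous Treatment Effects with Additive Instrumental Variables of Arbitrary Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An additive instrumental variable allows one to learn an average dose-response function despite unmeasured confounding. The existing estimation theory, due to Chen, Zhang and Cui (2026), requires the strength of the instrument to be bounded away from zero near the target dose, at all covariate values. A binary instrument can violate this requirement at every dose. We remove it. We give a necessary and sufficient condition for identification, and sharp bounds when the condition fails. We then construct a debiased estimator whose bandwidth varies with the covariates. When the first stage is known or parametric, the estimator is minimax up to a constant for every treatment density bounded above and below, however the strength vanishes. For zeros of finite order we compute the minimax rate, attain it with nonparametric nuisance estimators, and give confidence intervals of matching length. With two derivatives in the dose, a binary instrument whose crossing point moves with the covariates has the exact rate $n^{-3/8}$, and nuisance errors of order $n^{-1/4}$ suffice to reach it.
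\end{abstract}

\noindent{\it Keywords:} Average dose-response function, Binary instrument, Debiased machine learning, Degenerate design, Local polynomial regression, Minimax rate, Partial identification.

\section{Introduction}
The average dose-response function (ADRF) gives the mean outcome that would result if everyone received the same dose. Its estimation is well understood when all confounders are measured. Kennedy et al.\ (2017) smooth a doubly robust pseudo-outcome, and Bonvini and Kennedy (2022) obtain faster rates by higher-order corrections. Branson et al.\ (2023) and Kim and Wang (2026) study the consequences of poor overlap.

Unmeasured confounding calls for auxiliary variables. Ham, Wu and Cui (2026) use proxies, while Torgovitsky (2015) and Chernozhukov et al.\ (2024) use a discrete instrumental variable (IV) under rank or copula restrictions. Another approach excludes an additive interaction between the instrument and the confounder in the treatment model. It originates with Wang and Tchetgen Tchetgen (2018), and is developed for discrete treatments by Chen, Zhang and Cui (2025), Dong et al.\ (2025), and Chen and Cui (2026).

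The closest work is Chen, Zhang and Cui (2026), henceforth CZC, who bring the additive IV (AIV) condition to continuous treatments. They identify the ADRF (their Theorem 3.1) and give an asymptotically normal estimator with rate $n^{-2/5}$ (their Theorems 5.1 and 5.2). These theorems need a regular weighting function (RWF), which exists only when the instrument is uniformly relevant at the target dose. CZC also show why this is restrictive: the two treatment densities of a binary instrument must cross, and a crossing that moves with the covariates can exclude a whole interval of doses (their Propositions 2.2 and 2.5). We know of no convergence rate or lower bound at such doses.

Related difficulties arise without instruments when overlap is weak (Khan and Tamer, 2010; Dorn, 2025) or a regression design is degenerate (Ga\"iffas, 2005). Mou et al.\ (2023) derive instance-specific lower bounds without overlap and match them over reproducing kernel Hilbert spaces. We borrow three ideas from the theory of linear functionals: the modulus of continuity (Donoho and Liu, 1991), the correction of a pilot estimator by minimax linear weights (Hirshberg and Wager, 2021), and bias-aware intervals (Armstrong and Koles\'ar, 2018).

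This article treats the AIV model with no relevance condition. First, we find the identified set of the ADRF. Second, we determine the minimax risk for each first stage up to a constant, and attain it with one explicit estimator that needs neither an RWF nor a cover of the treatment space. The main tool is a bias inequality for local polynomials that holds for every design density. Third, we evaluate the rate at zeros of finite order and find a phase transition. In particular, we obtain the exact minimax rate for a binary IV in a H\"older model in which every nuisance function is unknown.

Section~\ref{sec:model} describes the model. Section~\ref{sec:method} contains the identification theorem and the estimator. Section~\ref{sec:theory} gives the rates, lower bounds and confidence intervals, and Section~\ref{sec:disc} discusses their limits. All proofs are in the Appendix.

\section{The model framework}\label{sec:model}
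\subsection{Assumptions and notation}
We observe $2n$ independent copies of $O=[L,Z,A,Y]$, consisting of covariates, a discrete or continuous instrument, a real treatment and an outcome. The confounder $U$ is unobserved, and $Y(x)$ is the potential outcome at dose $x$. Fix a compact interval of doses, rescaled to $\N=[0,1]$, and a target dose $a\in(0,1)$. Integrals without a stated domain or measure are Lebesgue integrals over $x\in\N$. We write $\E_n$ for the average over $O_1,\ldots,O_n$, and define
\begin{align*}
p(x,z,l)&:=p_{A\mid Z,L}(x\mid z,l), & \bar p(x,l)&:=p_{A\mid L}(x\mid l),\qquad q:=p-\bar p,\\
r(x,z,l)&:=p(x,z,l)\,\E[Y\mid A=x,Z=z,L=l], & \mu(x,l)&:=\E[Y(x)\mid L=l].
\end{align*}
The ADRF is $\theta(x):=\E[\mu(x,L)]$. The \emph{first stage} is the law of $(L,Z,A)$.

\begin{assumption}[IV model]\label{as:iv}
$Y=Y(A)$, $Z\indep U\mid L$, and $Y(x)\indep\{A,Z\}\mid U,L$ for all $x$.
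\end{assumption}
\begin{assumption}[Additive IV]\label{as:aiv}
For $x\in\N$, $p_{A\mid Z,U,L}(x\mid Z,U,L)=b_x(U,L)+c_x(Z,L)$.
\end{assumption}
\begin{assumption}[Boundedness]\label{as:bd}
$|Y(x)|\le1$, and $p(x,z,l)\le M$ for $x\in\N$, where $M\ge1$.
\end{assumption}
For $\beta>0$, put $d:=\lceil\beta\rceil-1$. Let $\F$ consist of the functions on $\N$ with $\max_{j\le d}\|f^{(j)}\|_\infty\le1$ and $|f^{(d)}(x)-f^{(d)}(x')|\le|x-x'|^{\beta-d}$.
\begin{assumption}[Smoothness in the dose]\label{as:sm}
For some $H>0$ and all $l$, $\mu(\cdot,l)/H\in\F$.
\end{assumption}

Assumptions~\ref{as:iv} and \ref{as:aiv} form the causal model of CZC. As is usual for a continuous treatment, we take the law of $Y$ given $(A=x,Z,U,L)$ to be that of $Y(x)$ given $(U,L)$. CZC impose smoothness on $\theta$ rather than on $\mu$; Section~\ref{sec:marg} treats that weaker condition. Integrating out $U$ gives the identity of their Proposition C.1,
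\begin{equation}\label{eq:lin}
r(x,z,l)=\mu(x,l)\,p(x,z,l)+\xi(x,l),
\end{equation}
where $\xi(x,l):=\Cov\{b_x(U,L),\E[Y(x)\mid U,L]\mid L=l\}$. It follows that $|\xi|\le2M$.

\subsection{Instrument strength}
\begin{definition}[Strength and modulus]\label{def:mod}
The strength of the instrument is $s(x,l):=\Var\{p(x,Z,L)\mid L=l\}^{1/2}$. The relevant set $S(l)\subseteq\N$ is the support of the measure $s^2(x,l)\,\mathrm dx$. A measurable $f(x,l)$ is admissible if $f(\cdot,l)\in\F$ for all $l$ and $\E\int f^2(x,L)s^2(x,L)\,\mathrm dx\le1/n$. The modulus at $a$ is
\[
\omega_n:=\sup\{\E[f(a,L)]: f\text{ is admissible}\}.
\]
\end{definition}
All three objects are determined by the first stage. Constant functions show that $\omega_n\ge1/(M\sqrt n)$. By Proposition 2.3 of CZC, an RWF exists at $a$ only if $s(a,L)/\bar p(a,L)$ is bounded away from zero.

\begin{example}[No RWF at any dose]\label{ex:sin}
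Let $L$ be uniform on $[0,1]^{d_L}$ and let $Z\sim\mathrm{Ber}(1/2)$ be independent of $L$. Take $p(x,z,l)=1+(z-\frac12)\sin\{2\pi(x-l_1)\}$ on $[0,1]$. Then $\bar p=1$ and $s(x,l)=|\sin\{2\pi(x-l_1)\}|/2$. No dose has an RWF, although the instrument changes the treatment distribution substantially at every $l$.
\end{example}

\section{Methodology}\label{sec:method}
\subsection{Identification}
\begin{theorem}[Sharp identification]\label{thm:id}
Consider the models that satisfy Assumptions~\ref{as:iv}--\ref{as:bd} and have $\mu(\cdot,l)$ continuous on $\N$ for all $l$. If $a\in S(l)$, then
\begin{equation}\label{eq:id}
\mu(a,l)=\lim_{h\downarrow0}\frac{\int_{a-h}^{a+h}\Cov\{r(x,Z,L),p(x,Z,L)\mid L=l\}\,\mathrm dx}{\int_{a-h}^{a+h}s^2(x,l)\,\mathrm dx}.
\end{equation}
Over all such models that generate a given law of $O$, the set of values of $\theta(a)$ has as its closure the interval with endpoints
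\[
\E[\mu(a,L)I\{a\in S(L)\}]\ \pm\ \Pr\{a\notin S(L)\}.
\]
Hence $\theta(a)$ is identified if and only if $a\in S(L)$ almost surely.
\end{theorem}
CZC remark that relevance at $a$ need only hold almost surely for identification. Theorem~\ref{thm:id} shows that continuity makes even this unnecessary. For instance, $s(a,L)$ may vanish identically, provided that $a$ is an isolated zero of $s(\cdot,L)$.

\subsection{A score without regular weighting functions}
From $O_{n+1},\ldots,O_{2n}$, fit estimators $\hat Q(\cdot\mid l)$ of $P_{Z\mid L}(\cdot\mid l)$, $\hat p$ of $p$, and $\hat r$ of $r$. We require throughout that $0\le\hat p\le M$, $|\hat r|\le M$, and $1/M\le \mathrm dP_{Z\mid L}/\mathrm d\hat Q\le M$. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\hat Q(\cdot\mid l))$, acting on $z$ at fixed $(x,l)$. The estimation errors are
\[
\epsilon_1(x,l):=\|\hat p-p\|+\|\mathrm dP_{Z\mid L}/\mathrm d\hat Q-1\|,\qquad \epsilon_2(x,l):=\|\hat r-r\|.
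\]
These are errors of ordinary density and regression estimators, so they can be small even where the instrument is irrelevant. For a tuning parameter $\tau\in[n^{-1/2},1]$, set
\[
\hat q:=\hat p-\langle\hat p,1\rangle,\qquad \hat v:=\|\hat q\|^2+\tau^2,\qquad \hat\mu:=\big[\langle\hat q,\hat r\rangle/\hat v\big]_{-1}^{1},\qquad \hat\xi:=\langle\hat r-\hat\mu\hat p,1\rangle,
\]
where $[\,\cdot\,]_{-1}^1$ is truncation to $[-1,1]$. For a bounded weight $k(x,l)$, define the score
\begin{align*}
\varphi_k(O):={}&\int (k\hat v\hat\mu)(x,L)\,\mathrm dx+I\{A\in\N\}\,k(A,L)\hat q(A,Z,L)\{Y-\hat\mu(A,L)\}\\
&-\int (k\hat\xi)(x,L)\,\hat q(x,Z,L)\,\mathrm dx .
\end{align*}
It adapts the kernel score in Appendix E.4 of CZC. The instrument $\hat q$ now varies with the dose, and the free weight $k$ replaces pointwise division by the strength.

\begin{proposition}[Mixed bias property]\label{prop:mb}
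Under Assumptions~\ref{as:iv}--\ref{as:bd}, treat $k$ and the fitted functions as fixed. The following hold with constants depending only on $M$.
\begin{enumerate}
\item[(a)] $\E[\varphi_k(O)\mid L]=\int k\hat v\mu+\int kR$, where $|R|\lesssim(\epsilon_1+\tau)\min\{\hat v^{1/2},\,\epsilon_1+\epsilon_2+\tau\}$.
\item[(b)] $\E[\{\varphi_k(O)-\int k\hat v\hat\mu\}^2\mid L]\lesssim\int k^2\hat v$.
\item[(c)] $s\lesssim\|\hat q\|+\epsilon_1$ and $\|\hat q\|\lesssim s+\epsilon_1$.
\end{enumerate}
\end{proposition}

\subsection{Local polynomial weights}\label{sec:lp}
Proposition~\ref{prop:mb} shows that $\hat v(\cdot,l)$ plays the role of a design density. Consider any bounded $v\ge0$ on $\N$ such that $a$ lies in the support of $v(x)\,\mathrm dx$. Extend it by $\bar v=v$ on $\N$, $\bar v=1$ on $[2,3]$, and $\bar v=0$ elsewhere. The added mass shrinks the fit towards zero when the instrument is weak on all of $\N$, and has no effect for bandwidths below one. With $g(u):=[1,u,\ldots,u^d]^\top$ and $e_1:=g(0)$, put
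\begin{gather*}
G_h:=\int_{a-h}^{a+h}g\Big(\frac{x-a}h\Big)g\Big(\frac{x-a}h\Big)^{\!\top}\bar v(x)\,\mathrm dx,\qquad N_h:=\|G_h^{-1}e_1\|_{\ell^1},\\
k_h(x):=e_1^\top G_h^{-1}g\Big(\frac{x-a}h\Big)I\{|x-a|\le h\}.
\end{gather*}
For $\lambda>0$, with $\min\emptyset:=3$, define
\begin{equation}\label{eq:bw}
h_\lambda:=\min\{h\in(0,3]:h^\beta\ge\lambda N_h\},\qquad k^\lambda:=k_{h_\lambda},\qquad V_\lambda:=k^\lambda(a).
\end{equation}
Lemma~\ref{lem:bw} shows that $V_\lambda$ controls the variance and $\lambda V_\lambda$ controls the bias. Using the same $\lambda$ at every $l$ therefore equalizes the trade-off between them across covariate values.

\begin{algo}[Covariate-specific bandwidths]\label{alg}
Given $\beta$ and $\tau$:
\begin{enumerate}
\item Compute $\hat q,\hat v,\hat\mu,\hat\xi$ from $O_{n+1},\ldots,O_{2n}$.
\item Apply \eqref{eq:bw} to $v=\hat v(\cdot,l)$ to obtain $h_\lambda(l)$, $k^\lambda(x,l)$ and $V_\lambda(l)$.
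\item Let $\hat\lambda$ be the smallest $\lambda\in\{2^j:j\in\mathbb Z\}$ with $\lambda^2\E_n[V_\lambda(L)]\ge1/n$. Put $\hat h:=h_{\hat\lambda}$ and $\hat k:=k^{\hat\lambda}$.
\item Output $\hat\theta(a):=\E_n[\varphi_{\hat k}(O)]$.
\end{enumerate}
\end{algo}
Exchanging the two halves of the sample and averaging, as in Chernozhukov et al.\ (2018), preserves all rates below.

\section{Asymptotic theory}\label{sec:theory}
\subsection{Arbitrary first stages}
\begin{assumption}[Nuisance rates]\label{as:nu}
For sequences $n^{-1/2}\le\tau\le\delta\le1$, we have $\sup_{x,l}\epsilon_1=O_p(\tau)$ and $\sup_{x,l}\epsilon_2=O_p(\delta)$.
\end{assumption}

\begin{theorem}[Minimax rate without relevance]\label{thm:main}
Suppose that Assumptions~\ref{as:iv}--\ref{as:sm} hold. There are $c,C,n_0>0$, depending only on $(\beta,H,M)$, with the following properties.
\begin{enumerate}
\item[(a)] If the first stage is known and used in Algorithm~\ref{alg}, with $\hat r=0$ and $\tau=n^{-1/2}$, then $\E|\hat\theta(a)-\theta(a)|\le C\omega_n$ for $n\ge n_0$.
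\item[(b)] Under Assumption~\ref{as:nu},
\[
\frac{\hat\theta(a)-\theta(a)}{1+D_n}=O_p(\omega_n),\qquad D_n:=\min\big\{\sqrt n\,\tau,\ n\tau\delta\,\E_n[\hat h(L)^{\beta+1}]\big\}.
\]
\item[(c)] Fix any first stage with $1/M\le p\le M$ on $\N$. For every estimator $\check\theta$, some model with this first stage satisfies Assumptions~\ref{as:iv}--\ref{as:sm} and $\Pr\{|\check\theta-\theta(a)|\ge c\,\omega_n\}\ge1/3$.
\end{enumerate}
\end{theorem}
Parts (a) and (c) determine the minimax risk for each such first stage. The strength may be discontinuous, vanish to infinite order, vanish on sets of positive measure, or change with $n$. By (b), the rate $\omega_n$ persists when the first stage is estimated at the parametric rate, even if $\hat r$ is inconsistent. We next evaluate $\omega_n$ and bound $D_n$ for slower estimators.

\subsection{Zeros of finite order}
\begin{assumption}[Finite order]\label{as:fo}
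There are $m,\gamma\ge0$, $0<c_0<\min(a,1-a)$, and a measurable $t(l)\in[0,1]$ such that:
\begin{enumerate}
\item[(a)] For $|x-a|\le c_0$, we have $s(x,l)\le c_0^{-1}\{|x-a|+t(l)\}^m$. For these $x$ we also have $s(x,l)\ge c_0\{|x-a|+t(l)\}^m$, unless $c_0t(l)\le|x-a|\le t(l)/c_0$.
\item[(b)] $c_0u^\gamma\le\Pr\{t(L)\le u\}\le u^\gamma/c_0$ for $0<u\le1$.
\end{enumerate}
\end{assumption}
One may think of $t(l)$ as the distance from $a$ to a zero of $s(\cdot,l)$ of order $m$. The exception in (a) leaves room for that zero. The exponent $\gamma$ measures how many subjects have a zero close to $a$. Uniform relevance is the case $m=0$, $t\equiv0$.

\begin{theorem}[Phase transition]\label{thm:phase}
Under Assumptions~\ref{as:iv}--\ref{as:sm} and \ref{as:fo}, put $\gamma_*:=2m\beta/(\beta+1)$. Then
\[
\omega_n\asymp\begin{cases}
n^{-\beta/(2\beta+1)}, & m=0\text{ or }\gamma>\gamma_*,\\
n^{-\beta/(2\beta+1)}(\log n)^{(\beta+1)/(2\beta+1)}, & \gamma=\gamma_*>0,\\
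n^{-(\beta+\gamma)/(2\beta+2m+1+\gamma)}, & \gamma<\gamma_*.
\end{cases}
\]
Let $h_n:=(n\omega_n)^{-1/(\beta+2m+1)}$. If Assumption~\ref{as:nu} holds with $\tau\delta=O(h_n^{\beta+2m})$, then $\hat\theta(a)-\theta(a)=O_p(\omega_n)$.
\end{theorem}
Algorithm~\ref{alg} uses none of $m$, $\gamma$ or $t$. The next result gives primitive conditions for $m=1$.

\begin{proposition}[Simple zeros]\label{prop:simple}
Suppose that $p\le M$ and $\partial_x^2p$ is uniformly bounded on $\N$. Suppose also that $s^2(a,l)+\Var\{\partial_xp(a,Z,L)\mid L=l\}$ is bounded away from zero, and that $\Pr\{s(a,L)\le u\}\asymp u^\gamma$ on $(0,1]$. Then Assumption~\ref{as:fo} holds with $m=1$.
\end{proposition}
Let $Z$ take $J$ values, with conditional probabilities bounded away from zero. Then $s(a,L)$ is comparable to the length of the vector of $J-1$ differences between the treatment densities at $a$. If this vector has a density bounded above and below near the origin, then $\gamma=J-1$. In particular, Example~\ref{ex:sin} has $m=\gamma=1$ at every dose. Table~\ref{tab} lists the main cases. Only its first row admits an RWF.

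\begin{table}[ht]\centering
\caption{Theorem~\ref{thm:phase} for $\beta=2$.}\label{tab}
\begin{tabular}{lccc}\toprule
First stage at $a$ & $(m,\gamma)$ & Minimax rate & Sufficient order of $\tau\delta$\\\midrule
Uniformly relevant & $(0,0)$ & $n^{-2/5}$ & $n^{-2/5}$\\
Three-valued IV, simple zeros & $(1,2)$ & $n^{-2/5}$ & $n^{-12/25}$\\
Binary IV, moving crossing & $(1,1)$ & $n^{-3/8}$ & $n^{-1/2}$\\
Binary IV, common crossing & $(1,0)$ & $n^{-2/7}$ & $n^{-4/7}$\\\bottomrule
\end{tabular}
\end{table}

For $\gamma=0$ the exponent is that of regression with design density $|x-a|^{2m}$ (Ga\"iffas, 2005). The other regimes arise from averaging over covariates. One might suspect that the smoothness needed to estimate the nuisance functions also lowers the minimax risk. The following theorem rules this out for a binary IV over a range of H\"older classes.

\begin{theorem}[Binary IV with unknown nuisance functions]\label{thm:bin}
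Let $\beta>1$, $d_L\ge1$ and $(d_L+1)/2<\alpha\le\beta+1$. Let $\mathcal P$ consist of the models with $Z\in\{0,1\}$, $A\in[0,1]$ and $L\in[0,1]^{d_L}$ in which:
\begin{enumerate}
\item[(i)] Assumptions~\ref{as:iv}--\ref{as:sm} and \ref{as:fo} hold with $m=\gamma=1$;
\item[(ii)] $p_{Z,L}\ge1/M$, and $p_{Z,L}(z,\cdot)$, $p(\cdot,z,\cdot)$ and $r(\cdot,z,\cdot)$ have $\alpha$-H\"older norm at most $M$.
\end{enumerate}
For fixed $M$ large enough and $c_0$ small enough, the minimax rate over $\mathcal P$ is
\[
\rho_n:=n^{-(\beta+1)/(2\beta+4)}.
\]
That is, Algorithm~\ref{alg} with $\tau=n^{-1/4}$ and piecewise polynomial nuisance estimators has error $O_p(\rho_n)$ uniformly over $\mathcal P$, while $\inf_{\check\theta}\sup_{\mathcal P}\Pr\{|\check\theta-\theta(a)|\ge c\rho_n\}\ge1/3$ for some $c>0$ and all large $n$.
\end{theorem}

\subsection{Confidence intervals}
Define $B_n:=\E_n[\int\hat k\hat v\mu-\mu(a,L)]$ and the computable quantities
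\[
\hat\sigma^2:=\frac1n\E_n[\varphi_{\hat k}(O)^2],\qquad \hat B:=\frac H{d!}\,\E_n\int|\hat k(x,L)|\,\hat v(x,L)\,|x-a|^\beta\,\mathrm dx.
\]
\begin{theorem}[Asymptotic normality]\label{thm:clt}
Under Assumptions~\ref{as:iv}--\ref{as:sm}, \ref{as:nu} and \ref{as:fo}, suppose that $\tau\delta=o(h_n^{\beta+2m})$. Suppose also that $p$ and $\Var(Y\mid A,Z,L)$ are at least $1/M$ on $\N$. Then
\[
\{\hat\theta(a)-\theta(a)-B_n\}/\hat\sigma\overset d\to N(0,1).
\]
The interval $\hat\theta(a)\pm(\hat B+1.96\,\hat\sigma)$ has asymptotic coverage at least $95\%$ and length $O_p(\omega_n)$.
\end{theorem}

\subsection{Smoothness of the ADRF alone}\label{sec:marg}
Uniform relevance can also be dropped under the smoothness condition of CZC. Let $K$ be a bounded symmetric density on $[-1,1]$, and put $K_h(u):=K(u/h)/h$. Define $\tilde\theta(a):=\E_n[\varphi_k(O)]$ with $k(x,l)=K_h(x-a)/\hat v(x,l)$.

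\begin{proposition}[Common bandwidth]\label{prop:marg}
Under Assumptions~\ref{as:iv}--\ref{as:bd}, let $\theta''$ be bounded near $a$ and let $h\to0$. Given the training sample, with suprema over $|x-a|\le h$ and expectations over $L$,
\[
\tilde\theta(a)-\theta(a)=O_p\bigg(h^2+\Big\{\frac{\sup_x\E[1/\hat v]}{nh}\Big\}^{1/2}+\sup_x\E\Big[\frac{(\epsilon_1+\tau)(\epsilon_1+\epsilon_2+\tau)}{\hat v}\Big]\bigg).
\]
In Example~\ref{ex:sin}, the error is $O_p(n^{-2/7})$ if $h=n^{-1/7}$ and Assumption~\ref{as:nu} holds with $\tau=\delta=n^{-2/7}$. For that first stage, no estimator has a faster rate uniformly over the models with $\|\theta''\|_\infty\le1$.
\end{proposition}
When $\hat v$ is bounded below, this bound takes the form of Theorem 5.1 of CZC: $h^2+(nh)^{-1/2}$ plus a product of $L^2$ errors. At a moving crossing the two smoothness conditions lead to different minimax rates, namely $n^{-2/7}$ for smooth $\theta$ and $n^{-3/8}$ for smooth $\mu(\cdot,l)$.

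\section{Discussion}\label{sec:disc}
The doses at which an additive instrument loses relevance need not be discarded. The ADRF is identified at $a$ exactly when $a\in S(L)$ almost surely, and the modulus $\omega_n$ gives the statistical cost of weak relevance. For a binary instrument with a moving crossing and $\beta=2$, this cost is a factor of $n^{1/40}$.

Several questions remain open. First, the results are pointwise in the dose and take $\beta$ as given; the interval also needs $H$. Second, we have not shown that the conditions on $\tau\delta$ are necessary, and higher-order corrections may weaken them. Third, our nuisance functions depend on $z$, so for a high-dimensional instrument they may be harder to fit than those attached to a prespecified RWF. Finally, we have not optimized constants or studied numerical performance.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
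Armstrong, T. B. and Koles\'ar, M. (2018). Optimal inference in a class of regression models. \emph{Econometrica} 86, 655--683.\par
Bonvini, M. and Kennedy, E. H. (2022). Fast convergence rates for dose-response estimation. arXiv:2207.11825.\par
Branson, Z., Kennedy, E. H., Balakrishnan, S. and Wasserman, L. (2023). Causal effect estimation after propensity score trimming with continuous treatments. arXiv:2309.00706.\par
Chen, S. and Cui, Y. (2026). Estimating average treatment effects with projected instrumental variables. arXiv:2611.00705.\par
Chen, S., Zhang, P. and Cui, Y. (2025). Identification and debiased learning of causal effects with general instrumental variables. arXiv:2510.20404.\par
Chen, S., Zhang, P. and Cui, Y. (2026). Double machine learning of continuous treatment effects with additive instrumental variables. arXiv:2601.01471.\par
Chernozhukov, V. et al. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.\par
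Chernozhukov, V., Fern\'andez-Val, I., Han, S. and W\"uthrich, K. (2024). Estimating causal effects of discrete and continuous treatments with binary instruments. arXiv:2403.05850.\par
Dong, M. et al. (2025). Average treatment effect estimation with non-binary instrumental variables. arXiv:2510.14368.\par
Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, III. \emph{Ann. Statist.} 19, 668--701.\par
Dorn, J. (2025). How much weak overlap can doubly robust t-statistics handle? arXiv:2504.13273.\par
Ga\"iffas, S. (2005). Convergence rates for pointwise curve estimation with a degenerate design. \emph{Math. Methods Statist.} 14, 1--27.\par
Ham, D., Wu, S. and Cui, Y. (2026). Debiased inference for proximal dose-response function. arXiv:2608.00404.\par
Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. \emph{Ann. Statist.} 49, 3206--3227.\par
Jacobi, C. G. J. (1841). De formatione et proprietatibus determinantium. \emph{J. Reine Angew. Math.} 22, 285--318.\par
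Kennedy, E. H., Ma, Z., McHugh, M. D. and Small, D. S. (2017). Non-parametric methods for doubly robust estimation of continuous treatment effects. \emph{J. R. Stat. Soc. B} 79, 1229--1245.\par
Khan, S. and Tamer, E. (2010). Irregular identification, support conditions, and inverse weight estimation. \emph{Econometrica} 78, 2021--2042.\par
Kim, S.-J. and Wang, K. (2026). Estimating continuous treatment effects with two-stage kernel ridge regression. arXiv:2604.13410.\par
Lyons, R. (2003). Determinantal probability measures. \emph{Publ. Math. IH\'ES} 98, 167--212.\par
Mou, W., Ding, P., Wainwright, M. J. and Bartlett, P. L. (2023). Kernel-based off-policy estimation without overlap: Instance optimality beyond semiparametric efficiency. arXiv:2301.06240.\par
Torgovitsky, A. (2015). Identification of nonseparable models using instruments with small support. \emph{Econometrica} 83, 1185--1197.\par
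Wang, L. and Tchetgen Tchetgen, E. (2018). Bounded, efficient and multiply robust estimation of average treatment effects using instrumental variables. \emph{J. R. Stat. Soc. B} 80, 531--550.\par}

\appendix
\section*{Appendix}
Appendix~\ref{app:lem} states four lemmas. Appendices~\ref{app:prop}--\ref{app:pl} prove the propositions, the theorems and the lemmas, in that order.

\section{Additional lemmas and notation}\label{app:lem}
Fix a smooth $\psi:\mathbb R\to[0,1]$, supported in $(-1,1)$, with $\psi(0)=1$. In the first two lemmas, $v$ is any function allowed in Section~\ref{sec:lp}, and \emph{all constants depend only on $\beta$}.

\begin{lemma}[Bias under an arbitrary design]\label{lem:bias}
For $f\in\F$ and $0<h\le3$,
\[
\Big|f(a)-\int k_hvf\Big|\le C h^\beta\,k_h(a)/N_h .
\]
\end{lemma}
The factor $k_h(a)/N_h\le1$ is what allows the upper and lower bounds to match for irregular designs.

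\begin{lemma}[Bandwidth rule]\label{lem:bw}
The map $\lambda\mapsto V_\lambda$ is nonincreasing, and $V_\lambda\ge1/\int_{a-h_\lambda}^{a+h_\lambda}\bar v$. Also $\int(k^\lambda)^2v\le V_\lambda$, with equality if $h_\lambda\le1$. There are $\lambda_0>0$ and $c\in(0,1/2]$ such that, for $\lambda\le\lambda'\le\lambda_0$:
\begin{enumerate}
\item[(a)] $\sup|k^\lambda|\le N_{h_\lambda}=h_\lambda^\beta/\lambda$, and $|f(a)-\int k^\lambda vf|\le C\lambda V_\lambda$ for all $f\in\F$;
\item[(b)] $f(a)\le C\lambda V_\lambda+\lambda^{-1}\int f^2v$ for all $f\in\F$;
\item[(c)] $f_\lambda(x):=c\lambda k^\lambda(x)\psi\{(x-a)/h_\lambda\}$ lies in $\F$, with $f_\lambda(a)=c\lambda V_\lambda$ and $\int f_\lambda^2v\le c^2\lambda^2V_\lambda$;
\item[(d)] $\lambda V_\lambda\le C\lambda'V_{\lambda'}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Two-point bound]\label{lem:two}
Fix a first stage with $1/M\le p\le M$ on $\N$. Let $|f(x,l)|\le1$, $\E\int f^2s^2\le1/n$, and $0<c\le1/(1+2M^2)$. There are two models with this first stage that satisfy Assumptions~\ref{as:iv}--\ref{as:bd} and have $(\mu,r)=(0,0)$ and $(\mu,r)=(cf,cfq)$ on $\N$, respectively. Under one of them, any given estimator has $\Pr\{|\check\theta-\theta(a)|\ge c\,\E[f(a,L)]/2\}\ge1/3$.
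\end{lemma}

\begin{lemma}[Bandwidth near a zero]\label{lem:zero}
Under Assumption~\ref{as:fo}(a), let $v\asymp s^2(\cdot,l)+\tau^2$ with $0\le\tau\le1$. For all $\lambda$ below a constant, and uniformly in $l$ and $\tau$, we have $h_\lambda\le c_0$ and
\[
h_\lambda^{\beta+1}\big[\{h_\lambda+t(l)\}^{2m}+\tau^2\big]\asymp\lambda,\qquad \lambda V_\lambda\asymp h_\lambda^\beta,\qquad \int|k^\lambda|v\lesssim1.
\]
In particular, $h_\lambda\lesssim\lambda^{1/(\beta+2m+1)}$.
\end{lemma}

\section{Proof of propositions}\label{app:prop}
\subsection{Proof of Proposition~\ref{prop:mb}}
Fix $(x,l)$, and let $\E_l$ integrate $z$ against $P_{Z\mid L}(\cdot\mid l)$. By \eqref{eq:lin}, the middle term of $\varphi_k$ has conditional mean
\[
\int k\,\E_l[\hat q(r-p\hat\mu)]=\int k\{\E_l[\hat qp](\mu-\hat\mu)+\E_l[\hat q]\,\xi\}.
\]
Hence the identity in (a) holds with
\[
R=(\E_l[\hat qp]-\hat v)(\mu-\hat\mu)+\E_l[\hat q]\,(\xi-\hat\xi).
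\]
Since $\langle\hat q,1\rangle=0$ and $\hat v=\langle\hat q,\hat p\rangle+\tau^2$, the Cauchy--Schwarz inequality gives
\[
|\E_l[\hat q]|\le\hat v^{1/2}\epsilon_1,\qquad |\E_l[\hat qp]-\hat v|\le M\|\hat q\|\epsilon_1+\tau^2\lesssim\hat v^{1/2}(\epsilon_1+\tau).
\]
By \eqref{eq:lin} again, $\langle\hat q,r\rangle=\mu\langle\hat q,p\rangle$, so
\[
\langle\hat q,\hat r\rangle-\hat v\mu=\langle\hat q,\hat r-r\rangle+\mu\langle\hat q,p-\hat p\rangle-\mu\tau^2.
\]
Thus $|\hat\mu-\mu|\lesssim\min\{1,(\epsilon_1+\epsilon_2+\tau)/\hat v^{1/2}\}$. The same bound holds for
$\hat\xi-\xi=\langle\hat r-r-\hat\mu(\hat p-p)-(\hat\mu-\mu)p,1\rangle$, because $\hat v\lesssim1$. This proves (a).

The last two terms of $\varphi_k$ each have conditional second moment at most $4M^2\int k^2\E_l[\hat q^2]$, and $\E_l[\hat q^2]\le M\hat v$. This proves (b). Finally, $s$ and $\|\hat q\|$ are the distances from $p$ and $\hat p$ to the constants in two equivalent norms, which proves (c).\qed

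\subsection{Proof of Proposition~\ref{prop:simple}}
Take $t=s(a,l)/M\in[0,1]$. Condition (b) is then immediate. The function $s(\cdot,l)$ is the $L^2(P_{Z\mid L})$ norm of $q$, and $\partial_xq$ is bounded, so $|s(x,l)-Mt|\le C|x-a|$. For small $c_0$, this gives the upper bound in (a), and the lower bound when $|x-a|<c_0t$. If $t/c_0<|x-a|\le c_0$, then $t<c_0^2$. The norm of $\partial_xq(a,\cdot,l)$ is therefore at least a constant $c_1>0$ when $c_0$ is small. Taylor's theorem gives
\[
s(x,l)\ge c_1|x-a|-C|x-a|^2-Mt\ge(c_1-Cc_0-Mc_0)|x-a|.
\]
For small $c_0$, this is at least $c_0(|x-a|+t)$.\qed

\subsection{Proof of Proposition~\ref{prop:marg}}
By Proposition~\ref{prop:mb}(a), $\E[\varphi_k]=\int K_h(x-a)\{\theta(x)+\E[R/\hat v]\}\,\mathrm dx$, and $\int K_h(x-a)\theta(x)\,\mathrm dx=\theta(a)+O(h^2)$. By part (b) and $|\int k\hat v\hat\mu|\le1$, we have $\E[\varphi_k^2]\lesssim h^{-1}\sup_x\E[1/\hat v]$. Chebyshev's inequality gives the stated bound. In Example~\ref{ex:sin}, part (c) and $\E[1/(s^2+\tau^2)]\lesssim1/\tau$ give $\sup_x\E[1/\hat v]=O_p(1/\tau)$. All three terms are then $O_p(n^{-2/7})$.

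For the lower bound, put $\eta=n^{-1/7}$ and $f(x,l)=\psi\{(x-a)/\eta\}\psi\{(x-l_1)/\eta^2\}$. For large $n$,
\[
\E[f(x,L)]=\eta^2\psi\{(x-a)/\eta\}\int_{\mathbb R}\psi ,
\]
which has a bounded second derivative. Also $\E\int f^2s^2\lesssim\eta\cdot\eta^2\cdot\eta^4=1/n$. Apply Lemma~\ref{lem:two} to a small constant multiple of $f$.\qed

\section{Proof of theorems}
\subsection{Proof of Theorem~\ref{thm:id}}
By \eqref{eq:lin}, the covariance in \eqref{eq:id} equals $\mu(x,l)s^2(x,l)$. Continuity gives \eqref{eq:id}. Since $|\mu|\le1$, the value $\theta(a)$ lies in the stated interval.

For sharpness, start from any model that generates the given law. Fix $y\in[-1,1]$ and an integer $J$. If $a\notin S(l)$, let $\varrho(l)$ be the largest power of two such that $I_l:=(a-\varrho(l),a+\varrho(l))\subseteq\N$ and $s(\cdot,l)=0$ almost everywhere on $I_l$. Put $\chi(x,l):=\{1-|x-a|/\varrho(l)\}_+$. If $a\in S(l)$, put $I_l=\emptyset$ and $\chi=0$.

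Additivity gives $p_{A\mid Z,U,L}=p_{A\mid U,L}+q$, and we may take $q=0$ on $I_l$ after a change on a null set. Partition $I_l$ into consecutive intervals $C_1(u,l),\ldots,C_J(u,l)$ of equal mass under $p_{A\mid U,L}(\cdot\mid u,l)$. Let $U'$ be uniform on $\{1,\ldots,J\}$ and independent of $(Z,U,L)$. Take $(U,U')$ as the new confounder. On $I_l$, replace the treatment density by
\[
J\,p_{A\mid U,L}(x\mid u,l)\,I\{x\in C_{u'}(u,l)\},
\]
and keep it unchanged elsewhere. The result is an additive density whose average over $u'$ is the original one.

Draw the process $Y(\cdot)$ from its original law given $(U,L)$, conditionally independently of $(U',A,Z)$. Define the new potential outcomes by
\[
Y'(x):=Y(x)+\chi(x,L)\,I\{x\notin C_{U'}(U,L)\}\{y-Y(x)\}.
\]
The realized dose almost surely avoids $I_L\setminus C_{U'}(U,L)$, so the law of $O$ is unchanged. Assumptions~\ref{as:iv}--\ref{as:bd} hold, and the new conditional mean $\mu+(1-1/J)\chi\,(y-\mu)$ is continuous in $x$. As $J\to\infty$, the new ADRF at $a$ tends to $\E[\mu(a,L)I\{a\in S(L)\}]+y\Pr\{a\notin S(L)\}$.\qed

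\subsection{Proof of Theorem~\ref{thm:main}}
Condition on a training sample with $\sup\epsilon_1\le C_1\tau$ and $\sup\epsilon_2\le C_1\delta$, and let constants depend on $C_1$. In (a), these inequalities hold with $C_1=M$ and $\delta=1$. In (b), their probability is arbitrarily close to one for large $C_1$. Proposition~\ref{prop:mb}(c) gives $\hat v\asymp s^2+\tau^2$.

\paragraph{Step 1: the selected level.}
By Lemma~\ref{lem:bw}, $\lambda^2V_\lambda\le3^\beta\lambda$ for $\lambda\le\lambda_0$, and $V_\lambda\ge1/(M^2+2)$ for all $\lambda$. Thus $\hat\lambda$ exists. Its minimality and the monotonicity of $V_\lambda$ give $1/n\le\hat\lambda^2\E_n[V_{\hat\lambda}]<4/n$. Hence $\hat\lambda\lesssim n^{-1/2}$. With $T:=1/(n\hat\lambda)$, we obtain
\begin{equation}\label{eq:T}
\hat\lambda\,\E_n[V_{\hat\lambda}]\asymp T,\qquad \E_n[V_{\hat\lambda}]\asymp nT^2.
\end{equation}
Put $\lambda_n:=1/(n\omega_n)\le M/\sqrt n$. For $n\ge n_0$, both $\hat\lambda$ and $\lambda_n$ are at most $\lambda_0$.

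\paragraph{Step 2: $\E[T]\lesssim\omega_n$.}
Let $b:=\lambda_n\E[V_{\lambda_n}(L)]$. Apply Lemma~\ref{lem:bw}(c) at each $l$, with $v=\hat v(\cdot,l)$ and $\lambda=\lambda_n$. The resulting $f(x,l)$ is measurable, since $h_\lambda(l)$ is the first zero of a function continuous in $h$ and measurable in $l$. For some $C_2\ge1$, it satisfies
\[
\E[f(a,L)]=cb,\qquad \E\int f^2s^2\le C_2\lambda_nb=\frac{C_2b}{n\omega_n}.
\]
If $b>\omega_n$, then $\{\omega_n/(C_2b)\}^{1/2}f$ is admissible, so $c(\omega_nb/C_2)^{1/2}\le\omega_n$. In either case $b\lesssim\omega_n$.

If $\hat\lambda\ge\lambda_n$, then $T\le\omega_n$. Otherwise, \eqref{eq:T} and Lemma~\ref{lem:bw}(d) give $T\lesssim\lambda_n\E_n[V_{\lambda_n}]$. Taking expectations yields $\E[T]\lesssim\omega_n+b\lesssim\omega_n$.

\paragraph{Step 3: error decomposition.}
Condition also on $L_1,\ldots,L_n$. This fixes $\hat k$ and leaves the observations independent. By Proposition~\ref{prop:mb}(a),
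\begin{equation}\label{eq:dec}
\hat\theta(a)-\theta(a)=\{\E_n[\mu(a,L)]-\theta(a)\}+B_n+\E_n\!\int\hat kR+X_n,
\end{equation}
where $X_n$ is the average of the conditionally centered scores. Before conditioning on the covariates, the first term has mean absolute value at most $n^{-1/2}\le M\omega_n$. Lemma~\ref{lem:bw}(a) and \eqref{eq:T} give $|B_n|\lesssim T$. Proposition~\ref{prop:mb}(b) bounds the conditional variance of $X_n$ by $C\E_n[V_{\hat\lambda}]/n\lesssim T^2$.

There are two bounds on the remainder. From $|R|\lesssim\tau\hat v^{1/2}$ and the Cauchy--Schwarz inequality,
\[
\E_n\!\int|\hat kR|\lesssim\tau\,\E_n[V_{\hat\lambda}]^{1/2}\lesssim\sqrt n\,\tau T.
\]
From $|R|\lesssim\tau\delta$ and $\int|\hat k|\le2\hat h^{\beta+1}/\hat\lambda$,
\[
\E_n\!\int|\hat kR|\lesssim n\tau\delta\,\E_n[\hat h^{\beta+1}]\,T.
\]
The remainder is therefore at most $CTD_n$. Together with Step 2, this proves (b). It also proves (a), where $D_n\le1$.

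\paragraph{Step 4: lower bound.}
Choose an admissible $f$ with $\E[f(a,L)]\ge\omega_n/2$. Apply Lemma~\ref{lem:two} with $c=\min\{H,1/(1+2M^2)\}$. Both models satisfy Assumption~\ref{as:sm}, and (c) follows.\qed

\subsection{Proof of Theorem~\ref{thm:phase}}
Put $\kappa:=\beta+2m+1$. First apply Section~\ref{sec:lp} to $v=s^2(\cdot,l)$, whose support contains $a$ by Assumption~\ref{as:fo}(a). Write $b(\lambda):=\lambda\E[V_\lambda(L)]$. Lemma~\ref{lem:bw}(b) gives $\omega_n\lesssim b(\lambda)+1/(n\lambda)$. If $\lambda b(\lambda)\asymp1/n$, then a constant multiple of the function in Lemma~\ref{lem:bw}(c) is admissible. For such a $\lambda$, therefore, $\omega_n\asymp b(\lambda)\asymp1/(n\lambda)$.

Let $u:=\lambda^{1/\kappa}$. Lemma~\ref{lem:zero} with $\tau=0$ gives $h_\lambda\asymp u$ when $t\le u$, and $h_\lambda^{\beta+1}\asymp\lambda t^{-2m}$ when $t>u$. Consequently,
\[
b(\lambda)\asymp\lambda^{\frac\beta{\beta+1}}\,\E[\max\{t(L),u\}^{-\gamma_*}]
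=\lambda^{\frac\beta{\beta+1}}\Big[1+\gamma_*\int_u^1y^{-\gamma_*-1}\Pr\{t(L)\le y\}\,\mathrm dy\Big].
\]
In the three cases of the theorem, this has order $\lambda^{\beta/(\beta+1)}$, $\lambda^{\beta/(\beta+1)}\log(1/\lambda)$ and $\lambda^{(\beta+\gamma)/\kappa}$, respectively. Solving $\lambda b(\lambda)\asymp1/n$ gives the three rates.

Now take $v=\hat v(\cdot,l)$, on the event used in the proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:zero} and \eqref{eq:T},
\[
\E_n[\hat h^{\beta+1}]\lesssim\hat\lambda^{1/\kappa}\,\E_n[\hat h^\beta]\lesssim n^{-1/\kappa}T^{1-1/\kappa}=O_p(h_n\omega_n),
\]
since $T=O_p(\omega_n)$. As $n\omega_n=h_n^{-\kappa}$, we obtain
\begin{equation}\label{eq:D}
D_n\le n\tau\delta\,\E_n[\hat h^{\beta+1}]=O_p(\tau\delta/h_n^{\beta+2m}).
\end{equation}
Theorem~\ref{thm:main}(b) completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:bin}}
Since $\beta>1$, we have $\gamma=1<\gamma_*$. Thus $\omega_n\asymp\rho_n$, $h_n\asymp n^{-1/(2\beta+4)}$ and $h_n^{\beta+2}\asymp n^{-1/2}$.

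For each $z$, the functions $p_{Z,L}$, $p\,p_{Z,L}$ and $r\,p_{Z,L}$ are $\alpha$-H\"older. They are the densities of the expected empirical measures of $L$, $(A,L)$ and $(A,L)$, with weights $I\{Z=z\}$, $I\{Z=z\}$ and $YI\{Z=z\}$. Estimate them by empirical projection onto polynomials of degree $\lceil\alpha\rceil-1$ on a grid of cubes of side $w$. The bias is $O(w^\alpha)$. Bernstein's inequality and a union bound over the coefficients give a uniform stochastic error $O_p[\{\log n/(nw^{d_L+1})\}^{1/2}]$. For $w\asymp(\log n/n)^{1/(2\alpha+d_L+1)}$, both are $o_p(n^{-1/4})$, because $2\alpha>d_L+1$.

Take ratios and truncate to the known ranges, enlarging the constant in the bounds on $\hat Q$ if necessary. Assumption~\ref{as:nu} then holds with $\tau=\delta=n^{-1/4}$, uniformly over $\mathcal P$. All constants in the preceding two proofs are uniform over $\mathcal P$, so Theorem~\ref{thm:phase} gives the upper bound.

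For the lower bound, use the first stage of Example~\ref{ex:sin}, which satisfies the conditions of Proposition~\ref{prop:simple} with $\gamma=1$. With $\eta:=n^{-1/(2\beta+4)}$ and a small constant $c'$, let
\[
f(x,l):=c'\eta^\beta\,\psi\{(x-a)/\eta\}\,\psi\{(l_1-a)/\eta\}.
\]
Then $f(\cdot,l)\in\F$ and $\E[f(a,L)]\asymp\eta^{\beta+1}=\rho_n$. On the support of $f$ we have $s\lesssim\eta$, so $\E\int f^2s^2\le\eta^{2\beta+4}=1/n$. In the coordinates $u=(x-a)/\eta$ and $u'=(l_1-a)/\eta$,
\[
fq=c'\eta^{\beta+1}(z-\tfrac12)\,\psi(u)\psi(u')\,\eta^{-1}\sin\{2\pi\eta(u-u')\}.
\]
The factor multiplying $\eta^{\beta+1}$ has derivatives of every order in $(u,u')$ bounded uniformly in $\eta$. Hence $fq$ has $(\beta+1)$-H\"older norm $O(c')$. For small $c'$, both models in Lemma~\ref{lem:two} belong to $\mathcal P$, and the bound follows.\qed

\subsection{Proof of Theorem~\ref{thm:clt}}
Work on the event used in the proof of Theorem~\ref{thm:main}. Let $\mathcal G$ be generated by the training sample and $L_1,\ldots,L_n$. Write $\varphi_i:=\varphi_{\hat k}(O_i)$ and $\sigma_n^2:=\Var(X_n\mid\mathcal G)$. Lemma~\ref{lem:zero} and $\hat\lambda\lesssim n^{-1/2}$ give $\bar h:=\max_i\hat h(L_i)\to0$. Since $V_{\hat\lambda}\gtrsim1/\hat h$, Equation~\eqref{eq:T} gives $nT^2\gtrsim1/\bar h\to\infty$. Together with \eqref{eq:D}, this shows that the first and third terms of \eqref{eq:dec} are $o_p(T)$.

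Conditioning further on $(A_i,Z_i)$ gives
\[
\Var(\varphi_i\mid\mathcal G)\gtrsim\int\hat k^2\|\hat q\|^2=V_{\hat\lambda}(L_i)-\tau^2\int\hat k^2.
\]
By Lemma~\ref{lem:bw}(a), $\tau\le\delta$ and \eqref{eq:D},
\[
\tau^2\,\E_n\!\int\hat k^2\le2n^2T^2\tau^2\,\E_n[\hat h^{2\beta+1}]=o_p(nT^2).
\]
Thus $\sigma_n\asymp T$ with probability tending to one. Moreover, $|\varphi_i|\lesssim\sup_x|\hat k(x,L_i)|\le nT\bar h^\beta$. The Berry--Esseen theorem, applied given $\mathcal G$, shows that $X_n/\sigma_n\overset d\to N(0,1)$.

Next, Proposition~\ref{prop:mb}(a) and Lemma~\ref{lem:zero} give $|\E[\varphi_i\mid\mathcal G]|\lesssim1+\tau V_{\hat\lambda}(L_i)^{1/2}$. Since $\tau\to0$,
\[
\E[\hat\sigma^2\mid\mathcal G]=\sigma_n^2+O(1/n+\tau^2T^2)=\sigma_n^2+o_p(T^2).
\]
The bound on $|\varphi_i|$ gives $\Var(\hat\sigma^2\mid\mathcal G)\lesssim\bar h^{2\beta}T^4$. Hence $\hat\sigma/\sigma_n\to1$ in probability, which proves the normal limit.

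For large $n$ the windows lie inside $\N$, so $\int\hat k\hat vP=P(a)$ for every polynomial $P$ of degree at most $d$. Taylor's theorem then gives $|B_n|\le\hat B$, which proves the coverage claim. Lemma~\ref{lem:zero} gives $\hat B\lesssim\E_n[\hat h^\beta]\lesssim T$, so the length is $O_p(\omega_n)$.\qed

\section{Proof of lemmas}\label{app:pl}
\subsection{Proof of Lemma~\ref{lem:bias}}
Extend $f$ to $[1,3]$ by its Taylor polynomial of degree $d$ at $1$, multiplied by a fixed smooth cutoff that equals one near $1$ and zero on $[2,3]$. Put $F(u):=f(a+hu)$. On its domain within $[-1,1]$, the oscillation of $F^{(d)}$ is at most $Ch^\beta$. Let $\nu$ be the image of $\bar v(x)I\{|x-a|\le h\}\,\mathrm dx$ under $x\mapsto(x-a)/h$. It is nonzero and absolutely continuous. We have $\int k_hvf=(\Pi F)(0)$, where $\Pi$ is the $L^2(\nu)$ projection onto polynomials of degree at most $d$. If $d=0$, then $k_h(a)=N_h$ and the claim follows. Assume $d\ge1$.

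We use the representation of least squares due to Jacobi (1841). The projection onto the span of $w_1,\ldots,w_j$ is the expectation of the interpolant from that span at $j$ random nodes. The nodes have density proportional to $\det[w_i(u_{i'})]^2$ with respect to $\nu^{\otimes j}$. When this determinant is nonzero almost everywhere, as it is below, the representation follows from Cramer's rule and the identity
\[
\det\Big[\int w_i\tilde w_{i'}\,\mathrm d\nu\Big]=\frac1{j!}\int\det[w_i(u_{i'})]\det[\tilde w_i(u_{i'})]\,\mathrm d\nu^{\otimes j}.
\]
Let $\mathbf E_j$ denote this expectation for the basis $1,u,\ldots,u^{j-1}$. Under $\mathbf E_d$, let $W:=\prod_{i=1}^d|u_i|$.

\paragraph{Step 1: interpolation error.}
At nodes $u_0,\ldots,u_d$, the interpolation error at zero is $F[0,u_0,\ldots,u_d]\prod_i(-u_i)$, in divided-difference notation. For each $j$, the product $u_jF[0,u_0,\ldots,u_d]$ is a difference of two divided differences of order $d$. Each of these is a value of $F^{(d)}/d!$, so the product is at most $Ch^\beta$ in absolute value. Therefore
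\[
|F(0)-(\Pi F)(0)|\le Ch^\beta\,\mathbf E_{d+1}\Big[\min_j\prod_{i\ne j}|u_i|\Big].
\]

\paragraph{Step 2: removing one node.}
This step is an elementary substitute for the stochastic domination of determinantal measures in Lyons (2003). Let $\phi_0,\ldots,\phi_d$ be the orthonormal polynomials of $\nu$. The density of the nodes under $\mathbf E_j$ is $\Delta_j:=\det[\phi_i(u_{i'})]^2/j!$, where $0\le i<j$. Expanding along the row of $\phi_d$ and using the Cauchy--Schwarz inequality gives
\[
\Delta_{d+1}(u_0,\ldots,u_d)\le\sum_{j=0}^d\phi_d(u_j)^2\,\Delta_d\big((u_i)_{i\ne j}\big).
\]
In the $j$th term, bound the minimum by $\prod_{i\ne j}|u_i|$ and integrate out $u_j$. The expectation in Step 1 is then at most $(d+1)\mathbf E_d[W]$.

\paragraph{Step 3: the size of the kernel.}
The polynomial $P(u):=e_1^\top G_h^{-1}g(u)/k_h(a)$ has $P(0)=1$ and is orthogonal in $L^2(\nu)$ to $u,\ldots,u^d$. It is thus the residual from projecting $1$ onto the span of these monomials. For that span, the interpolation residual is $\prod_i(1-u/u_i)$, and the node density is proportional to $W^2\Delta_d$. Hence
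\[
P(u)=\mathbf E_d\Big[W^2\prod_{i=1}^d(1-u/u_i)\Big]\Big/\mathbf E_d[W^2].
\]
The coefficients of the product have $\ell^1$ norm at most $\prod_i(1+1/|u_i|)\le2^d/W$. It follows that
\[
\frac{N_h}{k_h(a)}\le\frac{2^d\,\mathbf E_d[W]}{\mathbf E_d[W^2]}\le\frac{2^d}{\mathbf E_d[W]}.
\]
Combining the three steps proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:bw}}
The definition of $k_h$ gives $\int_{\mathbb R}k_h^2\bar v=k_h(a)$. Moreover, $1/k_h(a)$ is the minimum of $\int_{a-h}^{a+h}P^2\bar v$ over polynomials of degree at most $d$ with $P(a)=1$. So $k_h(a)$ is nonincreasing in $h$ and is at least $1/\int_{a-h}^{a+h}\bar v$. Since $h_\lambda$ is nondecreasing in $\lambda$, the opening claims follow.

The map $h\mapsto N_h$ is continuous, and $N_h\ge k_h(a)\to\infty$ as $h\downarrow0$. The mass on $[2,3]$ bounds the smallest eigenvalue of $G_3$ below by a constant, so $N_3\le C$. For $\lambda\le\lambda_0:=3^\beta/C$, the minimum in \eqref{eq:bw} is therefore attained with equality. Lemma~\ref{lem:bias} now gives (a). Part (b) follows from (a) and
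\[
\int k^\lambda vf\le\frac{\lambda V_\lambda}4+\frac1\lambda\int f^2v.
\]
For (c), on its window $\lambda k^\lambda$ equals $h_\lambda^\beta$ times a polynomial in $(x-a)/h_\lambda$ whose coefficients have $\ell^1$ norm one. As $h_\lambda\le3$, we have $f_\lambda\in\F$ for a small $c$ depending only on $\beta$. The other two claims in (c) are immediate. Finally, applying (b) at $\lambda'$ to $f_\lambda$ gives $c\lambda V_\lambda\le C\lambda'V_{\lambda'}+c^2\lambda V_\lambda$, which proves (d).\qed

\subsection{Proof of Lemma~\ref{lem:two}}
Let $U$ be uniform on $\{-1,1\}$ and independent of $(Z,L)$. Let $w(x)$ equal $1/(2M)$ on $[0,1/2)$, $-1/(2M)$ on $[1/2,1]$, and zero elsewhere. In both models, take
\[
p_{A\mid Z,U,L}(x\mid z,u,l)=p(x,z,l)+uw(x).
\]
This is an additive density with the prescribed first stage. Generate $Y(x)\in\{-1,1\}$ by thresholding an independent uniform variable. In the first model, its conditional mean is zero. In the second, the mean is zero outside $\N$, and for $x\in\N$,
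\[
\E[Y(x)\mid U,L]=cf(x,L)\{1-U\bar p(x,L)/w(x)\}\in[-1,1].
\]
Averaging over $U$ gives $\mu=cf$ and $r=cf(p-\bar p)=cfq$.

The two observed laws differ only in $\E[Y\mid A,Z,L]$, which on $\N$ is $0$ or $cfq/p$. Their $\chi^2$-divergence is
\[
c^2\,\E\int f^2q^2/p\le c^2M\,\E\int f^2s^2\le\frac1{9n}.
\]
For $2n$ observations, the Kullback--Leibler divergence is thus at most $2/9$. By Pinsker's inequality, the total variation distance is at most $1/3$. The two values of $\theta(a)$ differ by $c\,\E[f(a,L)]$, so the two error probabilities sum to at least $2/3$.\qed

\end{document}
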